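# The Modulus of Continuity of the Łojasiewicz Retraction and of the Collapsing Map of a Plane Curve Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gradient flow of a nonnegative analytic function retracts a neighborhood of its zero set onto that set. We prove that this retraction is Hölder continuous if the Łojasiewicz exponent is at most $3/4$, and that in general it has an explicit logarithmic modulus of continuity, which is attained by polynomials. For a plane curve singularity and a generic Hermitian metric, the retraction is Hölder if and only if the tangents of the curve are distinct. For an irreducible curve we compute its exact modulus. We also show that the action variables given by a toric degeneration need not be roots of polynomials with smooth coefficients. This answers, in its algebraic form, a question of Harada and Kaveh.

## 1. Introduction

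### 1.1. Motivation

Let $f\ge 0$ be real analytic near a point $o$ with $f(o)=0$. Łojasiewicz proved that there are $c>0$ and $\theta<1$ such that
$$|\nabla f|\ge c f^{\theta} \tag{1.1}$$
near $o$. It follows that the flow $\phi_t$ of $-\nabla f$ has a limit $\rho=\lim_{t\to\infty}\phi_t$ on a small ball $U$ around $o$, and that $\rho$ is a retraction onto the zero set [Ło]. The problem studied here is to determine the regularity of $\rho$, measured by
$$\omega(\delta)=\sup\{\operatorname{dist}(\rho(p),\rho(p')) : p,p'\in U,\ \operatorname{dist}(p,p')\le\delta\}.$$
Two facts are classical.

1. The map $\rho$ is continuous [Ło]. This extends to much larger classes of functions [Ku, CG].
2. It is smooth if $f$ is Morse–Bott [Fa], and $1$-Lipschitz if $f$ is a convex function on Euclidean space.

The main geometric applications fall under neither case of (2). Neeman [Ne] uses $\rho$ when $f$ is the squared norm of a moment map; see also [Le]. If $f=|h|^2$ with $h$ holomorphic, then $\rho$ is the *collapsing map*, that is, the limit of symplectic parallel transport from the Milnor fibers to the singular fiber. For plane curves, Portilla Cuadrado and Sigurðsson [PS], following an idea of A'Campo, describe its fiber $\rho^{-1}(0)$. In these settings, to our knowledge, only continuity had been established at general singular points.

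The regularity matters for toric degenerations. Harada and Kaveh [HK] use the same parallel transport, in the form of Ruan's gradient-Hamiltonian flow [Ru], to pull back the moment map of the toric fiber. They obtain continuous action variables on the general fiber. Their model is the Gel'fand–Cetlin system, whose action variables are eigenvalues and can be "smoothed out" by passing to the coefficients of characteristic polynomials. They ask whether the same phenomenon occurs for their action variables [HK, Introduction]. Roots of monic polynomials with smooth coefficients are Hölder continuous, so this is in part a question about $\omega$.

Our first result needs only (1.1).

**Theorem A** (Theorem 2.3 and Example 5.1). *Let $f\ge0$ be a $C^4$ function on a Riemannian manifold which satisfies (1.1) near a zero $o$. If $\theta\le 3/4$, then $\rho$ is Hölder continuous near $o$. If $\theta>3/4$, then*
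$$\omega(\delta)\le C\,|\log\delta|^{-\frac{2(1-\theta)}{4\theta-3}}.$$
*For each $\theta=1-\frac1{2n}$ with $n\ge3$ an integer, there is a polynomial for which the reverse inequality also holds, with another constant.*

In particular, Neeman's retraction is locally Hölder (Corollary 2.4).

For plane curves, the answer is governed by the places where the curvature of the Milnor fibers concentrates [GT]. These are the *gradient canyons* of Koike, Kuo and Păunescu [KKP]. Their degrees, and the genericity condition on the metric, are defined in Section 3. By a Hermitian metric we mean a constant one.

**Theorem B** (Theorem 4.5). *Let $h\in\mathcal O_{\mathbb C^2,0}$ be reduced and let $\rho$ be its collapsing map.*

1. *If the initial form of $h$ has no multiple factor, then $\rho$ is Hölder for every Hermitian metric.*
2. *Otherwise, let $d>1$ be the largest canyon degree. For a generic Hermitian metric there is a canyon degree $d_*\in(1,d]$ such that*
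$$c\,|\log\delta|^{-1/(d_*-1)}\le\omega(\delta)\le C\,|\log\delta|^{-1/(d-1)}.$$
*In particular, $\rho$ is neither Hölder nor subanalytic. The upper bound holds for every Hermitian metric.*
3. *If $h$ is irreducible and singular, then one can take $d_*=d$.*

Genericity cannot be dropped from the lower bound (Example 5.2). The mechanism behind that bound also gives our last result.

**Theorem C** (Theorem 5.3). *There is a toric degeneration of an elliptic curve whose Harada–Kaveh action variable $F$ is not Hölder continuous. The function $F$ is not a root of any monic polynomial with smooth coefficients, and $P\circ F$ is not smooth for any nonconstant analytic function $P$.*

### 1.2. Future work

Three questions are left open. We do not determine the exact exponent for reducible curves when $d_*<d$. In higher dimensions we prove upper bounds (Corollary 2.7), but no analogue of the lower bound in Theorem B. Finally, Theorem C excludes algebraic and analytic smoothings of action variables, but says nothing about composition with flat functions.

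### 1.3. Organization of the paper

Section 2 contains the upper bounds, in any dimension. Section 3 describes a plane curve germ near its polar curve. In Section 4 we construct pairs of exponentially close points whose trajectories end far apart, and prove Theorem B. Section 5 contains examples and the proof of Theorem C.

Throughout, $c$ and $C$ denote positive constants which may change from line to line, $a\asymp b$ means $cb\le a\le Cb$, and $\delta$ is small.

## 2. General Setting

### 2.1. The retraction

Let $f$ be as in Theorem A. Along a nonconstant trajectory with arc length $\ell$, inequality (1.1) gives $\frac{d}{d\ell}f^{1-\theta}\le -c$. So if $U$ is a small geodesically convex ball around $o$, trajectories starting in $U$ stay close to $o$ and converge, and
$$\operatorname{dist}(\phi_t(p),\rho(p))\le C f(\phi_t(p))^{1-\theta}. \tag{2.1}$$
Let $\lambda(p)\ge0$ be the least number such that $\nabla^2f(p)\ge-\lambda(p)$.

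**Lemma 2.1.** *We have $\|D\phi_T(p)\|\le\exp\int_0^T\lambda(\phi_t(p))\,dt$.*

*Proof.* A vector $v(t)=D\phi_t(p)v_0$ satisfies $\frac{d}{dt}|v|^2=-2\nabla^2f(v,v)\le2\lambda|v|^2$. ∎

The next lemma is a classical property of nonnegative functions.

**Lemma 2.2.** *We have $\lambda\le C\sqrt f$ near $o$.*

*Proof.* Let $\gamma$ be a unit speed geodesic with $\gamma(0)=p$ and $\gamma'(0)=v$. For small $r$,
$$0\le f(\gamma(r))+f(\gamma(-r))\le 2f(p)+r^2\nabla^2f(v,v)+Cr^4 .$$
Take $r=f(p)^{1/4}$, or let $r\to0$ if $f(p)=0$. ∎

**Theorem 2.3.** *If $\theta\le3/4$, then $\rho$ is Hölder on $U$. If $\theta>3/4$, then $\omega(\delta)\le C|\log\delta|^{-2(1-\theta)/(4\theta-3)}$.*

*Proof.* Increasing $\theta$ preserves (1.1), so assume $\theta\ge3/4$. From $\frac{d}{dt}f\le-cf^{2\theta}$ we get $f(\phi_t(p))\le C(1+t)^{-1/(2\theta-1)}$, uniformly on $U$. By (2.1) and the two lemmas, for every $T\ge1$,
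$$\omega(\delta)\le CT^{-\frac{1-\theta}{2\theta-1}}+\delta\exp\Big(C\int_0^T(1+t)^{-\frac1{4\theta-2}}\,dt\Big).$$
If $\theta=3/4$, the second term is $\delta(1+T)^C$, and we take $T$ to be a small negative power of $\delta$. If $\theta>3/4$, we take $T^{(4\theta-3)/(4\theta-2)}=c|\log\delta|$, with $c$ so small that the second term is at most $\sqrt\delta$. The first term is then the stated bound. ∎

**Corollary 2.4.** *Let $\mu$ be the quadratic moment map of a unitary representation of a compact Lie group, and let $f=|\mu|^2$ for an invariant inner product. Then $\rho$ is locally Hölder.*

*Proof.* We recall why (1.1) holds with $\theta=3/4$, an inequality which goes back to [Ne]. By invariance and homogeneity, it suffices to bound $|\nabla f(v)|$ from below when $\mu(v)$ is a unit vector in the Lie algebra of a maximal torus. In a weight basis with suitably normalized weights $w_i$, we then have
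$$\mu(v)=\sum|v_i|^2w_i,\qquad |\nabla f(v)|^2\asymp\sum|v_i|^2\langle w_i,\mu(v)\rangle^2 .$$
Suppose that $\nabla f\to0$ and $\mu\to\mu_0$ along a sequence. Then $v_i\to0$ whenever $\langle w_i,\mu_0\rangle\ne0$. Hence $\langle\mu,\mu_0\rangle\to0$, which contradicts $|\mu_0|=1$.

So Theorem 2.3 applies near every zero of $f$. Every trajectory converges to such a zero, and $\rho=\rho\circ\phi_T$. ∎

### 2.2. Trajectories which avoid a ball

In this subsection $f$ is analytic, the metric is Euclidean, and $B_r$ is the closed ball of radius $r$ around $o=0$. Part (1) of the next lemma follows the method of D'Acunto and Kurdyka [DK].

**Lemma 2.5.** *The following hold for small $r$.*

1. *The part of any trajectory which lies in $B_r$ has length at most $Cr$.*
2. *A trajectory which meets $B_r$ stays in $B_{2r}$ afterwards.*

*Proof.* (1) By definable choice, there is a globally subanalytic map $(r,t)\mapsto\gamma_r(t)$ such that $\gamma_r(t)$ minimizes $|\nabla f|$ on $B_r\cap f^{-1}(t)$. The curves $\gamma_r$ are injective and piecewise $C^1$. They meet almost every hyperplane in a uniformly bounded number of points, so their length is at most $Cr$ by the Cauchy–Crofton formula. Since $f(\gamma_r(t))=t$, we have $|\gamma_r'|\ge1/|\nabla f(\gamma_r)|$. The right hand side bounds the speed of any trajectory in $B_r$ parametrized by the value of $f$.

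(2) We claim that $\langle\nabla f(p),p\rangle\ge-o(1)\,|p|\,|\nabla f(p)|$ as $p\to0$. Otherwise the curve selection lemma gives an analytic arc $\gamma$ from $0$ on which $\langle\nabla f,\gamma\rangle<-c|\gamma||\nabla f|$. The angle between $\gamma$ and $\gamma'$ tends to zero, so $f\circ\gamma$ decreases strictly from the value $0$. This is impossible, since $f\ge0$.

Thus $d|p|/d\ell\le o(1)$ along trajectories. By (1), the distance to the origin can increase by only $o(r)$ inside $B_{2r}$. ∎

Now let $h\in\mathcal O_{\mathbb C^n,0}$ vanish at $0$, and let $f=|h|^2$. In orthonormal coordinates, write $\nabla h$ for the vector of holomorphic partial derivatives and $h''$ for the holomorphic Hessian.

**Proposition 2.6.** *Let $s$ be small and $L\ge1$. Suppose that*
$$\int\frac{\|h''\|}{|\nabla h|}\,d\ell\le\log L$$
*along every nonconstant trajectory which starts in $U$ and avoids $B_s$. Then $\omega(\delta)\le4s+L\delta$.*

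*Proof.* We have $\nabla^2f(v,v)=2|dh(v)|^2+2\operatorname{Re}(\bar h\,h''(v,v))$ and $|\nabla f|=2|h||\nabla h|$. Hence $\lambda=0$ on $h^{-1}(0)$, and $\lambda\,dt\le\|h''\|\,|\nabla h|^{-1}d\ell$ along nonconstant trajectories.

If $|\rho(p)|>2s$, then the trajectory of $p$ avoids $B_s$ by Lemma 2.5(2). So $\|D\phi_T(p)\|\le L$ for all $T$. It follows that $\rho$ is $L$-Lipschitz on every segment on which $|\rho|>2s$. A segment in $U$ which is not of this kind can be cut at the first and last points where $|\rho|\le2s$. The images of these two points are at most $4s$ apart. ∎

**Corollary 2.7.** *Suppose that $\|h''(p)\|\le C|p|^{-d}|\nabla h(p)|$ near $0$. If $d=1$, then $\rho$ is Hölder. If $d>1$, then $\omega(\delta)\le C|\log\delta|^{-1/(d-1)}$. The first case occurs whenever the initial form of $h$ has no critical point outside the origin.*

*Proof.* Apply Lemma 2.5(1) to dyadic shells. For $d=1$ we obtain $L=s^{-C}$, and take $s$ to be a small power of $\delta$. For $d>1$ we obtain $L=\exp(Cs^{1-d})$, and take $s^{1-d}=c|\log\delta|$. For the last assertion, if $m$ is the multiplicity, then $|\nabla h|\asymp|p|^{m-1}$ and $\|h''\|\le C|p|^{m-2}$. ∎

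## 3. Gradient Canyons

In this section and the next, $h\in\mathcal O_{\mathbb C^2,0}$ is reduced of multiplicity $m$, and its initial form has a multiple factor. Most of this section is contained, in other terms, in [KKP]. We give proofs in the form that we need.

### 3.1. Polar roots

Let $T$ be a tangent line of multiplicity $k\ge2$. Choose orthonormal coordinates with $T=\{y=0\}$. For every $b\in\mathbb C$, the initial form of $h_y+bh_x$ vanishes on $T$ to order exactly $k-1$. Apply the Weierstrass and Puiseux theorems in the coordinates $(x,y/x)$. In a small cone $K=\{|y|\le\kappa|x|\}$ we obtain
$$h=\text{unit}\cdot x^{m-k}\prod_{i=1}^{k}(y-\chi_i(x)),\qquad h_y=\text{unit}\cdot x^{m-k}\prod_{j=1}^{k-1}(y-y_j(x)), \tag{3.1}$$
and a similar factorization of $h_y+bh_x$ for each fixed $b$. All these roots have order $>1$. We fix a sufficiently divisible $N$ and regard all series as functions of $x^{1/N}$.

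We call the $y_j$ the *polar roots* tangent to $T$. Since $h$ is reduced,
$$h_j(x):=h(x,y_j(x))=a_jx^{q_j}+\cdots,\qquad a_j\ne0,\quad q_j>m.$$

**Definition 3.1.** The *degree* $d_j$ of $y_j$ is defined by
$$m-k+\sum_{l}\min\big(d_j,\operatorname{ord}(y_j-y_l)\big)=q_j-1. \tag{3.2}$$
The *canyon* of $y_j$ consists of the series $\gamma$ with $\operatorname{ord}(\gamma-y_j)\ge d_j$. We put $u_j=(y-y_j(x))/x^{d_j}$. We write $d$ for the maximum of the $d_j$ over all multiple tangents.

The left hand side of (3.2) is continuous, strictly increasing and unbounded in $d_j$, and equals $m-1$ at $d_j=1$. So $d_j$ is a well defined rational number, and $d_j>1$.

**Lemma 3.2.** *There is a nonconstant polynomial $G_j$ with $G_j(0)=0$ such that, for bounded $u=u_j$ and $x\to0$,*
$$h_x=q_ja_jx^{q_j-1}(1+o(1)),\qquad g:=-\frac{h_y}{h_x}=G_j(u)+o(1),$$
$$\log\frac h{h_j}=-q_jx^{d_j-1}\Big(\int_0^uG_j+o(1)\Big).$$
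*The error terms are holomorphic in $(x^{1/N},u)$. Any two canyons are equal or disjoint.*

*Proof.* By (3.1) and (3.2), we have $h_y=x^{q_j-1}(Q(u)+o(1))$, where the zeros of the polynomial $Q$ correspond to the polar roots in the canyon. Integrating in $y$ gives
$$h=h_j(x)+x^{q_j-1+d_j}\Big(\int_0^uQ+o(1)\Big).$$
Differentiating in $x$ with $u$ fixed gives $h_x+o(1)h_y=h_j'(x)(1+o(1))$. The three formulas follow, with $G_j=-Q/(q_ja_j)$.

If $y_l$ lies in the canyon of $y_j$, then $q_l=q_j$ by the last display, and so $d_l=d_j$ by (3.2). Canyons are ultrametric balls, so this proves the last assertion. ∎

**Definition 3.3.** The metric is *generic* if $G_j'(0)\ne0$ for every multiple tangent $T$ and every $j$.

**Lemma 3.4.** *The degree $d$ does not depend on the metric. The metric is generic as soon as, for each multiple tangent $T$, the orthogonal line $T^\perp$ avoids a certain finite set of lines.*

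*Proof.* We have $h_y+bh_x=h_x(b-g)$. By Lemma 3.2, each canyon contains $\deg G_j$ roots of $h_y+bh_x$, independently of $b$. These account for all $k-1$ roots tangent to $T$.

For another metric, $T^\perp$ is spanned by some $\partial_y+b\,\partial_x$. Up to scaling, the new coordinates are $(x-by,y)$, and $g$ is replaced by $g-b$. So the degrees are unchanged, and the new polynomials are $G_j(u_0+u)-b$, where $G_j(u_0)=b$. They have simple zeros unless $b$ is a critical value of some $G_j$. ∎

**Lemma 3.5.** *If $\kappa$ is small, then on $K$ we have*
$$|\nabla h|\asymp\Pi:=|x|^{m-k}\prod_j\big(|y-y_j|+|x|^{d_j}\big),\qquad \frac{|h_y|}{|\nabla h|}\asymp\prod_j\frac{|u_j|}{1+|u_j|}.$$
*Moreover, $\|h''(p)\|\le C|p|^{-d}|\nabla h(p)|$ in a neighborhood of the origin.*

*Proof.* By the previous proof, the roots of $h_y+h_x$ can be matched with the $y_j$ within canyons. So both $|h_y|$ and $|h_y+h_x|$ are at most $C\Pi$.

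If $|u_j|\ge1$ for all $j$, then $|h_y|\asymp\Pi$. Suppose instead that $|u_j|\le1$ for some $j$. A root $y_l$ in a different canyon has $\operatorname{ord}(y_j-y_l)<\min(d_j,d_l)$. So (3.2) gives $\Pi\asymp|x|^{q_j-1}\asymp|h_x|$. This proves the first estimate, and the second follows from (3.1).

On a ball of radius $|x|^d$ centered in $\{|y|\le\kappa|x|/2\}$, the function $\Pi$ varies by a bounded factor. There the bound on $h''$ is Cauchy's inequality. Outside these cones around the multiple tangents, $|\nabla h|\asymp|p|^{m-1}$ and the bound is clear. ∎

### 3.2. Unobstructed roots

A trajectory which leaves one canyon may be caught by another. The following condition will allow us to exclude this.

**Definition 3.6.** The root $y_j$ is *unobstructed* if there is no $y_l$ with the same tangent such that $q_l=q_j$ and $a_l/a_j\in(0,1)$. Let $d_*$ be the largest degree of an unobstructed root.

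The second assertion below is a consequence of the classical description of polar curves [KL, Me].

**Lemma 3.7.** *Unobstructed roots exist. If $h$ is irreducible, then every polar root is unobstructed.*

*Proof.* Among the roots with a given tangent, one with minimal $|a_j|$ is unobstructed.

Suppose that $h$ is irreducible. Let $e=\max_i\operatorname{ord}(y_j-\chi_i)$, and let $\chi$ be the sum of the terms of $y_j$ of order $<e$. Then
$$h(x,\chi+zx^e)=x^{q(e)}(P(z)+o(1)),$$
where $q(e)$ is strictly increasing in $e$. The $\chi_i$ are conjugate, so $P$ has the form $A(z^n-B)^r$ with $n,r\ge1$, and $|P(0)|$ depends only on $e$.

The coefficient $z_j$ of $x^e$ in $y_j$ satisfies $P'(z_j)=0\ne P(z_j)$. This forces $z_j=0$. Hence $q_j=q(e)$ and $|a_j|=|P(0)|$, so $q_j$ determines $|a_j|$. ∎

## 4. The Vector Field in a Canyon

In this section the metric is generic. Outside the curve, we parametrize trajectories by
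$$\dot p=-h\,\overline{\nabla h}/|\nabla h|^2 . \tag{4.1}$$
Then $\dot h=-h$, so $\arg h$ is constant along trajectories. The speed is $|h|/|\nabla h|$.

### 4.1. Scaling and extending the vector field

In [PS], the field (4.1) is rescaled and extended over the real oriented blow-up of a resolution, where it acquires saddles at the points of a polar curve. We use the same construction in the coordinates of a canyon, keeping track of the change of time.

Fix $j$, and write $q,u,G$ for $q_j,u_j,G_j$. Define $w=x(1+o(1))$ by $h=a_jw^q$. By Lemma 3.2, $(w^{1/N},u)$ are holomorphic coordinates for bounded $u$ and small $x$. Write $w=se^{i\alpha}$, with $\alpha\in\mathbb R/2\pi N\mathbb Z$. Along a trajectory $\alpha$ is constant and $\dot s=-s/q$. Put
$$\sigma=\frac{s^{1-d_j}}{d_j-1},\qquad \Lambda=|G'(0)|>0,$$
and define $v$ by
$$u=e^{i\psi}v,\qquad e^{2i\psi}=e^{i(1-d_j)\alpha}\,\overline{G'(0)}/\Lambda .$$

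**Lemma 4.1.** *For small $v$ and $s\to0$, uniformly in $\alpha$, we have*
$$\frac{dv}{d\sigma}=\Lambda\bar v+R,\qquad |R|\le C|v|^2+o(1),\qquad\|D_vR\|\le C|v|+o(1), \tag{4.2}$$
$$\log\frac h{h_j}=-\frac{q\Lambda}2\,s^{d_j-1}\big(v^2+O(|v|^3)+o(1)\big). \tag{4.3}$$

*Proof.* Equation (4.1) reads
$$\dot x=-\frac h{h_x}\,\frac1{1+|g|^2},\qquad \dot y=\frac h{h_x}\,\frac{\bar g}{1+|g|^2}.$$
Therefore
$$\dot u=\frac h{h_x}\,x^{-d_j}\,\frac{\bar g+y_j'(x)+d_ju\,x^{d_j-1}}{1+|g|^2}.$$
We have $h/h_x=(x/q)(1+o(1))$ and $\dot\sigma=s^{1-d_j}/q$. So
$$\frac{du}{d\sigma}=e^{i(1-d_j)\alpha}\Big(\frac{\overline{G(u)}}{1+|G(u)|^2}+E\Big),$$
where $E$ is real analytic in $(w^{1/N},u)$ and vanishes at $w=0$. This gives (4.2). Equation (4.3) is the last formula of Lemma 3.2. ∎

**Lemma 4.2.** *Fix $\alpha$. Let $\varepsilon>0$ be small, and let $s_0$ be small with respect to $\varepsilon$. There are points $p_0$ and $p_s$, for $0<s\le s_0$, with $w=s_0e^{i\alpha}$ and $|v|\le\varepsilon$, such that:*

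1. *$\rho(p_0)=0$;*
2. *$|p_s-p_0|\le C\exp(-cs^{1-d_j})$;*
3. *the trajectory of $p_s$ passes through a point $p_s'$ with $w=se^{i\alpha}$ and $v=\pm\varepsilon+O(\varepsilon^2)$.*

*Proof.* Write $v=v_1+iv_2$, and consider the box $|v_1|,|v_2|\le\varepsilon$. For $s\le s_0$ we may assume that $|R|\le C\varepsilon^2$ and $\|D_vR\|\le\Lambda/4$ in the box. Consider the solutions of (4.2) which start, at $s=s_0$, on the segment $v_2=0$. They satisfy $v_2=O(\varepsilon^2)$ while they are in the box. So they can leave it only through the sides $v_1=\pm\varepsilon$, and they do so transversely.

Let $\Delta=\Delta_1+i\Delta_2$ be the difference of two such solutions. Whenever $|\Delta_2|\le|\Delta_1|$, we have
$$\frac{d}{d\sigma}|\Delta_1|\ge\frac\Lambda2|\Delta_1|.$$
When $|\Delta_2|=|\Delta_1|\ne0$, the quantity $|\Delta_2|$ decreases. So the cone $|\Delta_2|\le|\Delta_1|$ is preserved, and $|\Delta_1|$ grows exponentially while both solutions remain in the box.

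The sets of initial points which leave through the two sides are open, disjoint and nonempty. Hence some initial point $p_0$ never leaves, and it is unique by the exponential growth. Its trajectory converges to the origin.

The exit time is continuous on the rest of the segment. It vanishes at the endpoints and tends to infinity at $p_0$. So for each $s$ there is a point $p_s$ whose trajectory exits when $|w|=s$. This gives (3), and the exponential growth gives (2). ∎

### 4.2. Leaving the canyon

It remains to show that the trajectory reaches the curve close to $p_s'$. We follow it using the function $\Psi=\log(h/h_j(x))$.

**Lemma 4.3.** *On the set $\Omega=K\cap\{|h/h_j-1|\le1/2\}$, as $x\to0$, we have*
$$\dot\Psi=-\frac{|h_y|^2}{|\nabla h|^2}+o(1),\qquad|\dot p|\le C|x|.$$

*Proof.* On $\Omega$ we have $h=o(x^m)$, so $y=o(x)$ by (3.1). We claim that $x\Psi_x=o(1+|x\Psi_y|)$ on $\Omega$. By the curve selection lemma in the coordinates $(x^{1/N},y)$, it suffices to check this along real analytic arcs from the origin. Along such an arc $\Psi$ is bounded, hence analytic in the parameter. So $x\Psi'/x'\to0$ and $y'/x'\to0$. The claim follows from
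$$x\Psi_x=x\Psi'/x'-x\Psi_y\,y'/x'.$$

Now $xh_x/h=x\Psi_x+q+o(1)$ and $h_y/h=\Psi_y$. Hence $|x|\,|\nabla h|/|h|\asymp1+|x\Psi_y|$ and $\Psi_x=o(|\nabla h|/|h|)$. Both assertions follow from (4.1). ∎

**Proposition 4.4.** *Let $y_j$ be unobstructed. For all but finitely many $\alpha$, and for small $\varepsilon$, we have $|\rho(p_s)|\ge s/2$ for all small $s$.*

*Proof.* Let $l$ run over the polar roots tangent to $T$, including $j$. Call $l$ *near* if $h_l/h_j\to1$, and *far* otherwise. Define $A_l\ne0$ and $\nu_l$ by
$$\log(h_l/h_j)\sim A_lx^{\nu_l}\quad(l\text{ near}),\qquad h_l/h_j\sim A_lx^{\nu_l}\quad(l\text{ far}),$$
and put $\nu_l=\infty$ if $h_l=h_j$. Choose $\alpha$ such that
$$A_le^{i\nu_l\alpha}\notin\mathbb R\quad\text{whenever }\nu_l\ne0,\infty. \tag{4.4}$$
If $\nu_l=0$, then $l$ is far and $A_l\notin(0,1]$, because $y_j$ is unobstructed. So for $\arg x$ close to $\alpha$ the following holds.

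$(*)$ If $l$ is far, then either the argument of $h_l/h_j$ is bounded away from $0$ modulo $2\pi$, or $|h_l/h_j|\ge1+c$.

We choose the constants in the following order: $\varepsilon$ small, then $\eta$ small, then $s$ small.

*Step 1: the trajectory reaches $|\Psi|=\eta$ within length $\varepsilon s$ from $p_s'$.*

Let $D_l=\{|u_l|\le\varepsilon/2\}$. The point $p_s'$ lies in none of these sets. Indeed, $|u_j|\ge\varepsilon$ at $p_s'$. The other roots in the same canyon correspond to nonzero roots of $G_j$, by genericity. For roots in other canyons, $|u_l|\to\infty$. By (4.3), at $p_s'$ the number $\Psi$ is small and
$$\arg\Psi=\pi+O(\varepsilon). \tag{4.5}$$

Follow the trajectory from $p_s'$ until it meets some $D_l$, or has length $\varepsilon s$, or satisfies $|\Psi|=\eta$. Until then, $|h_y|^2/|\nabla h|^2\ge c_\varepsilon>0$ by Lemma 3.5. By Lemma 4.3, property (4.5) persists, the elapsed time is at most $2\eta/c_\varepsilon$, and the length is at most $Cs\eta/c_\varepsilon$. For small $\eta$ this excludes the second alternative. Also, $\arg x=\alpha+O(\varepsilon)$ throughout.

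Suppose that the trajectory meets $D_l$. On $D_l$ we have $h/h_l\to1$, so $l$ is near by $(*)$. Thus
$$\Psi=\log(h_l/h_j)+Z,\qquad Z=\log(h/h_l).$$
Apply Lemma 4.1 to $y_l$ at the point of first contact. There $|v|=\varepsilon/2$ and $d|v|^2/d\sigma\le0$. So (4.2) gives $\operatorname{Re}v^2\le C\varepsilon^3$, and (4.3) gives
$$|Z|\asymp\varepsilon^2s^{d_l-1},\qquad\operatorname{Re}Z\ge-C\varepsilon|Z|.$$
If $\nu_l>d_l-1$, then $\Psi=Z(1+o(1))$, which contradicts (4.5). If $\nu_l\le d_l-1$, then $\Psi=A_lx^{\nu_l}(1+O(\varepsilon^2))$, which contradicts (4.4) and (4.5).

So the trajectory reaches a point $p''=(x'',y'')$ at which $|\Psi|=\eta$ and (4.5) holds.

*Step 2: the limit of the trajectory is at distance $o(s)$ from $p''$.*

After $p''$, the value of $h$ moves along a ray towards $0$. So
$$|h|\le e^{-\eta/2}|h_j(x'')|,\qquad|\arg(h/h_j(x''))|\le\eta.$$
Choose $\beta>0$ such that all the roots in (3.1) have order $>1+\beta$. As long as $|x-x''|\le s^{1+\beta/2}$, we have
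$$|h_l(x)-h|\ge\eta|h|/4\quad\text{for every }l. \tag{4.6}$$
For near $l$ this follows by comparing absolute values, and for far $l$ it follows from $(*)$.

On the circle $|y|=|x|^{1+\beta}$ we have $|h|\asymp s^{m+k\beta}$, and $m+k\beta<q$ by (3.1). So the trajectory stays in the disk $|y|<|x|^{1+\beta}$. The critical values of $h(x,\cdot)$ in this disk are the $h_l(x)$. By (4.6), the local inverse of $h(x,\cdot)$ extends to the disk of radius $\eta|h|/4$ around the current value of $h$, and it is bounded there by $|x|^{1+\beta}$. Cauchy's inequality gives
$$|\dot p|\le|h/h_y|\le Cs^{1+\beta}/\eta .$$

Fix a large $M$. During the time $M\log(1/s)$, the trajectory therefore moves by $o(s^{1+\beta/2})$, and the condition on $x$ is maintained. After that time $|h|\le s^M$. By (2.1), the remaining distance to the limit is at most $s^2$.

Since $|p_s'|=s(1+o(1))$, the two steps give $|\rho(p_s)|\ge s/2$. ∎

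**Theorem 4.5.** *Theorem B holds, with $d_*$ as in Definition 3.6.*

*Proof.* Part (1), and the upper bound in (2), follow from Corollary 2.7 and Lemma 3.5. Neither uses genericity.

For the lower bound, take an unobstructed root of degree $d_*$, and take $s_0$ so small that the points of Lemma 4.2 lie in $U$. By that lemma and Proposition 4.4,
$$\omega\big(C\exp(-cs^{1-d_*})\big)\ge s/2$$
for all small $s$. This is the stated bound. Continuous subanalytic maps are locally Hölder, so $\rho$ is not subanalytic. Part (3) is Lemma 3.7. ∎

**Remark 4.6.** The points $p_0$ and $p_s$ lie on a single Milnor fiber. So the restriction of $\rho$ to that fiber already fails to be Hölder.

## 5. Examples

**Example 5.1.** Let $h=y^2-x^n$ with $n\ge3$, and take the standard metric. The only polar root is $y=0$. Its degree is $n-1$ and $G$ is linear, so the metric is generic and the root is unobstructed. Theorem B gives
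$$\omega(\delta)\asymp|\log\delta|^{-1/(n-2)}.$$
Since $|\nabla h|\ge c|h|^{1-1/n}$, the real polynomial $f=|h|^2$ satisfies (1.1) with $\theta=1-\frac1{2n}$. For this value, $2(1-\theta)/(4\theta-3)=1/(n-2)$. This completes the proof of Theorem A.

**Example 5.2.** Let $h=\sum z_i^{n_i}$ with all $n_i\ge3$, in any number of variables. We claim that $\rho$ is Hölder for the standard metric.

Put $M=\max n_i$. Along a trajectory which avoids $B_s$ we have $|\nabla h|\ge cs^{M-1}$. Also $\|h''\|\le C\sum|z_i|^{n_i-2}$. Where $|z_i|\le s^M$, the $i$-th term contributes a bounded amount to the integral in Proposition 2.6. Elsewhere it contributes at most $C\int|dz_i|/|z_i|$. This is $O(\log(1/s))$, because $z_i^{n_i}$ moves along a straight line, in the direction of $-h$. So we can take $L=s^{-C}$, and the claim follows.

For $h=y^3+x^4$ we have $d=3/2$. Thus its collapsing map is Hölder for the standard metric, whereas $\omega(\delta)\asymp|\log\delta|^{-2}$ for a generic one.

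### A toric degeneration

Consider the family
$$\mathfrak X=\{y^2z=x^3-t^6z^3\}\subset\mathbb{CP}^2\times\mathbb C,$$
with the product of the Fubini–Study and Euclidean metrics. It is trivial over $\mathbb C^*$, with fiber an elliptic curve. The fiber $X_0$ is the cuspidal cubic. It is a toric variety for the linear action with weights $(2,3,0)$, and $\mathfrak X$ is smooth away from the cusp. So $\mathfrak X$ satisfies the hypotheses of [HK, Theorem A].

The gradient-Hamiltonian flow is the lift of $-\partial/\partial\operatorname{Re}t$ orthogonal to the fibers. It defines a continuous map $\Phi:X_1\to X_0$. Up to an affine normalization, the action variable is $F=\mu\circ\Phi$, where in the chart $z=1$
$$\mu=\frac{2|x|^2+3|y|^2}{1+|x|^2+|y|^2}.$$

**Theorem 5.3.** *There is a smooth arc $\delta\mapsto p_\delta$ in $X_1$ such that $F(p_0)=0$ and $F(p_\delta)\asymp|\log\delta|^{-2}$ for small $\delta>0$. Consequently, $F$ is not a root of a monic polynomial with Hölder continuous coefficients, and $P\circ F$ is not Hölder for any nonconstant function $P$ analytic on an open interval containing $F(X_1)$.*

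*Proof.* The flow from $X_1$ to $X_{1/2}$ is a diffeomorphism. So we may work on $X_{1/2}$, with the arc $p_\delta=((4^{-3}+\delta^2)^{1/3},\delta)$.

Complex conjugation is an isometry, so the real locus is invariant under the flow. In the real plane, the trajectories are orthogonal to the level curves of $x^3-y^2=t^6$. At a real point $p$, the inverse of the Fubini–Study metric is a positive multiple of $I+pp^{\top}$. Up to reparametrization, the flow is therefore
$$\dot x=-3x^2-xe,\qquad\dot y=(2-e)y,\qquad e=3x^3-2y^2.$$
Where $y^2\le x^3$ and $0<x\le1/2$, we have $0\le e\le3x^3$. There $x$ decreases, and for $y>0$
$$\frac14\le\frac{d\log y}{d(1/x)}\le\frac23 .$$

The trajectory of $p_0$ follows the axis $y=0$ to the cusp. For $\delta>0$, the trajectory of $p_\delta$ reaches $X_0$ at a point $(s,s^{3/2})$, and
$$\log(s^{3/2}/\delta)\asymp 1/s-1/x(p_\delta).$$
Hence $s\asymp|\log\delta|^{-1}$ and $F(p_\delta)\asymp s^2\asymp|\log\delta|^{-2}$.

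If $P$ is analytic and nonconstant, then $|P(F)-P(0)|\ge c|F|^n$ for some $n$ and all small $F$. So $P\circ F$ is not Hölder along the arc.

Finally, suppose that $P_p(F(p))=0$, where $P_p$ is a monic polynomial whose coefficients are Hölder in $p$ with exponent $a>0$. Then $P_{p_0}(0)=0$, and
$$|P_{p_0}(F(p_\delta))|=|(P_{p_0}-P_{p_\delta})(F(p_\delta))|\le C\delta^a .$$
This contradicts the lower bound of the previous paragraph, applied to $P=P_{p_0}$. ∎
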